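\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DLPG}{\mathsf{DLPG}}
\newcommand{\Ffs}{\mathbf{F}_{\mathrm{fs}}(\mathbb{Z})}

\begin{document}

\begin{frontmatter}

\title{A short proof of generation and decidability for distributive $\ell$-pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Galatos and Gallardo that distributive lattice-ordered pregroups are representable over integral chains, that their variety is generated by the order-preserving maps of finite support on the integers, and that its equational theory is decidable. The integral chain is obtained by repeatedly letting the algebra act on downsets, and the passage to the integers is one induction on terms. Finally, we refine this induction to show that the equational theory is coNP-complete.
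\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{pregroup} is a monoid that carries a partial order, compatible with multiplication, and two unary operations ${}^\ell$ and ${}^r$, called \emph{inverses}, subject to
\[
x^{\ell}x\leq 1\leq xx^{\ell}\qquad\text{and}\qquad xx^{r}\leq 1\leq x^{r}x.
\]
Lambek \cite{La} introduced these structures as a tool for the study of grammar. If the order is a lattice order, then adding $\wedge$ and $\vee$ to the signature gives a \emph{lattice-ordered pregroup}, or \emph{$\ell$-pregroup}; this is a special kind of residuated lattice \cite{GJKO}. We write $\DLPG$ for the variety of $\ell$-pregroups whose lattice is distributive.

The case $x^\ell=x^r$ is that of lattice-ordered groups. Holland represented these by automorphisms of chains \cite{Ho-em} and proved that the automorphisms of $\mathbb{R}$ generate their variety \cite{Ho-gen}. Holland and McCleary \cite{HM} then decided their equational theory by means of finite diagrams.

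For distributive $\ell$-pregroups, the automorphism group of a chain $\m\Omega$ is replaced by the algebra $\m F(\m\Omega)$ of maps with residuals and dual residuals of all orders. Every member of $\DLPG$ embeds into such an algebra; see Galatos and Hor\v{c}\'ik \cite{GH} and Galatos and Jipsen \cite{GJ}. Galatos and Gallardo \cite{GG1} went on to prove the following.
\begin{itemize}
\item[(A)] The chain $\m\Omega$ can be chosen \emph{integral}, that is, a union of intervals isomorphic to $\Z$.
\item[(B)] Each of $\m F(\Z)$ and its subalgebra $\Ffs$ of maps of finite support generates $\DLPG$.
\item[(C)] Validity of equations in $\DLPG$ is decidable.
\end{itemize}
These results underlie the later work on periodic varieties in \cite{GG2} and \cite{GS}. Galatos and Santschi \cite{GS} note that their theorem on proper subvarieties gives a shorter route to (C), but that route takes (B) as an input. Here we give a short proof of all three statements. It assumes only the prime ideal theorem for distributive lattices and the elementary facts listed in Section~\ref{s: residuals}.

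In Section~\ref{s: integral} we prove (A). The proof in \cite{GG1} studies the behavior of maps at limit points, inserts new points next to these, extends each map by cases, and checks by further cases that the operations are preserved. We use instead one observation: an action of an $\ell$-pregroup on a lattice induces, by inverse images, two actions on its prime ideals, one for each inverse. On the downsets of a chain, one of these actions supplies lower covers and the other supplies upper covers, so it is enough to alternate them. The same observation also yields the initial representation on a chain, by a version of the argument of \cite{Ho-em}, \cite{AE} and \cite{GH}.

In Section~\ref{s: FZ} we prove (B) and (C). We compress the maps in a failing assignment to a finite set of points, and show by induction on terms that a given evaluation survives as soon as the set is large enough. Keeping only the points that an evaluation visits is the idea of \cite{HM}, used also for distributive $\ell$-monoids in \cite{CGMS}. Fixing the value of an inverse by recording a covering pair is taken from \cite{GG1}; a similar device occurs for time warps in \cite{GGMS}. The simplification is that the compressed maps are elements of $\Ffs$ from the start, and that the induction runs over arbitrary terms. As a result, the normal forms, partial inverses, expanded language and compatible surjections of \cite{GG1} are not needed.

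Section~\ref{s: small} is a supplement and is not used for (A)--(C). There we replace the exponential bound of \cite{GG1} on the number of points in a counterexample by a linear one. It follows that the equational theory of $\DLPG$ is coNP-complete, as Galatos and Metcalfe \cite{GM} showed for lattice-ordered groups.

\section{Embedding into $\m F(\m\Omega)$ over an integral chain}\label{s: integral}

In this section we regard a representation as an action on a chain, and we enlarge the chain until every point has both covers.

\subsection{Inverses and residuals}\label{s: residuals}

The facts in this subsection are standard; see \cite{GJKO} and \cite{GJ}. In an $\ell$-pregroup, multiplication distributes on both sides over $\wedge$ and $\vee$, we have $a^{\ell r}=a=a^{r\ell}$, and for $*\in\{\ell,r\}$,
\begin{equation}\label{e: anti}
1^*=1,\quad (ab)^*=b^*a^*,\quad (a\wedge b)^*=a^*\vee b^*,\quad (a\vee b)^*=a^*\wedge b^*.
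\end{equation}

The \emph{dual residual} and the \emph{residual} of an order-preserving map $f$ on a chain $\m\Omega$ are the maps
\[
f^\ell(p)=\min\{q: p\leq f(q)\}\qquad\text{and}\qquad f^r(p)=\max\{q: f(q)\leq p\},
\]
provided that these are defined everywhere. The maps for which both operations can be iterated indefinitely form a distributive $\ell$-pregroup $\m F(\m\Omega)$, with composition as the product and with pointwise meet and join.

We write $p\prec q$ if $q$ covers $p$. A chain is integral exactly when each point $p$ has a lower cover $p-1$ and an upper cover $p+1$. In that case the definitions give
\begin{equation}\label{e: local}
\begin{aligned}
f^\ell(p)=q &\iff f(q-1)<p\leq f(q),\\
f^r(p)=q &\iff f(q)\leq p<f(q+1).
\end{aligned}
\end{equation}

\subsection{Actions and prime sets}

An \emph{action} of an $\ell$-pregroup $\m A$ on a lattice $\m L$ is a map $(a,x)\mapsto ax$ from $A\times L$ to $L$ that satisfies $1x=x$ and $(ab)x=a(bx)$ and preserves $\wedge$ and $\vee$ in each argument separately. For example, $\m A$ acts on its own lattice by multiplication. An \emph{$\m A$-chain} is a chain with an action of $\m A$. For a chain, the condition on the second argument says only that each map $\lambda_a\colon x\mapsto ax$ preserves the order.

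In an $\m A$-chain $\m\Omega$, if $a^\ell x\leq p$ then $x\leq aa^\ell x\leq ap$, and if $x\leq ap$ then $a^\ell x\leq a^\ell ap\leq p$. In the same way, $p\leq a^rx$ iff $ap\leq x$. Negating both sides of the last equivalence, we obtain
\begin{equation}\label{e: adj}
a^\ell x\leq p\iff x\leq ap,\qquad\qquad a^r x<p\iff x<ap.
\end{equation}
So $(\lambda_a)^\ell=\lambda_{a^\ell}$ and $(\lambda_a)^r=\lambda_{a^r}$ for all $a$. Hence $\lambda_a\in F(\m\Omega)$, and $a\mapsto\lambda_a$ is a homomorphism from $\m A$ to $\m F(\m\Omega)$. We call $\m\Omega$ \emph{faithful} if this homomorphism is injective.

We say that a subset $I$ of a lattice $\m L$ is \emph{prime} if, for all $x,y\in L$,
\[
x\vee y\in I\iff x\in I\text{ and }y\in I,\qquad x\wedge y\in I\iff x\in I\text{ or }y\in I.
\]
Thus the prime sets are the prime ideals, together with $\emptyset$ and $L$.

\begin{lemma}\label{l: prime}
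Let $\m A$ act on a lattice $\m L$ and let $*\in\{\ell,r\}$. For $a,b\in A$ and a prime set $I\subseteq L$, the set
\[
a\cdot_* I:=\{x\in L: a^*x\in I\}
\]
is prime, and
\[
(a\wedge b)\cdot_* I=(a\cdot_* I)\cap(b\cdot_* I),\qquad (a\vee b)\cdot_* I=(a\cdot_* I)\cup(b\cdot_* I).
\]
Every family of prime sets that is totally ordered by inclusion and closed under $\cdot_*$ is an $\m A$-chain under $\cdot_*$.
\end{lemma}

\begin{proof}
The set $a\cdot_*I$ is the inverse image of $I$ under the lattice endomorphism $x\mapsto a^*x$, so it is prime and it grows with $I$. By \eqref{e: anti} we have $(a\wedge b)^*x=a^*x\vee b^*x$ and $(a\vee b)^*x=a^*x\wedge b^*x$; as $I$ is prime, this gives the two equalities. Finally, $1^*x=x$ and $(ab)^*x=b^*(a^*x)$ give $1\cdot_*I=I$ and $(ab)\cdot_*I=a\cdot_*(b\cdot_*I)$.
\end{proof}

\subsection{Adding covers}

We apply Lemma~\ref{l: prime} twice. Taking $\m L$ to be the lattice of $\m A$ recovers the representation of \cite{GH}.

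\begin{lemma}\label{l: faithful}
For every distributive $\ell$-pregroup $\m A$ there is a faithful $\m A$-chain.
\end{lemma}

\begin{proof}
For a prime set $I\subseteq A$, let $\Omega_I=\{a\cdot_\ell I: a\in A\}$. This family contains $I$ and is closed under $\cdot_\ell$. If $J,K\in\Omega_I$, then $J\cup K$ is prime by Lemma~\ref{l: prime}. This forces $J\subseteq K$ or $K\subseteq J$, since for $x\in J\setminus K$ and $y\in K\setminus J$ the join $x\vee y$ would lie in neither set. So each $\Omega_I$ is an $\m A$-chain. The ordinal sum of all these chains, taken in any order and with $\m A$ acting on each summand, is then also an $\m A$-chain.

If $a\neq b$, then $a^\ell\neq b^\ell$, so by distributivity some prime ideal $I$ contains exactly one of $a^\ell$ and $b^\ell$. Then $1$ lies in exactly one of $a\cdot_\ell I$ and $b\cdot_\ell I$. Hence the sum is faithful.
\end{proof}

Next we take $\m L$ to be a chain. An \emph{extension} of an $\m A$-chain $\m\Omega$ is an $\m A$-chain that contains $\Omega$, induces the given order and action on $\Omega$, and keeps every covering pair of $\m\Omega$ a covering pair.

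\begin{lemma}\label{l: covers}
Every $\m A$-chain $\m\Omega$ has an extension in which all points of $\Omega$ have lower covers, and an extension in which all points of $\Omega$ have upper covers.
\end{lemma}

\begin{proof}
The prime subsets of $\m\Omega$ are its downsets, and these form a chain $\m D$ under inclusion. By Lemma~\ref{l: prime}, both $(\m D,\cdot_\ell)$ and $(\m D,\cdot_r)$ are $\m A$-chains. For $p\in\Omega$ put
\[
C_p=\{x: x\leq p\}\qquad\text{and}\qquad O_p=\{x:x<p\}.
\]
These sets differ by one point, so $O_p\prec C_p$ in $\m D$. Also, $p\prec q$ implies $C_p=O_q$. Therefore the order embeddings $p\mapsto C_p$ and $p\mapsto O_p$ both preserve covering pairs. The equivalences \eqref{e: adj} say precisely that
\[
a\cdot_\ell C_p=C_{ap}\qquad\text{and}\qquad a\cdot_r O_p=O_{ap}.
\]
So if we identify $p$ with $C_p$, then $(\m D,\cdot_\ell)$ is an extension in which $p$ has the lower cover $O_p$. If we identify $p$ with $O_p$, then $(\m D,\cdot_r)$ is an extension in which $p$ has the upper cover $C_p$.
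\end{proof}

\begin{theorem}\label{t: integral}
Every $\m A$-chain has an integral extension.
\end{theorem}

\begin{proof}
Starting from the given chain, form successive extensions $\m\Omega_0\subseteq\m\Omega_1\subseteq\cdots$ by using the two halves of Lemma~\ref{l: covers} alternately. Their union is an $\m A$-chain, since each instance of an axiom involves only finitely many points. A covering pair of $\m\Omega_n$ remains one at all later stages, and hence in the union. Every point of $\m\Omega_n$ has both covers in $\m\Omega_{n+2}$, so the union is integral.
\end{proof}

An extension of a faithful $\m A$-chain is faithful, so Lemma~\ref{l: faithful} and Theorem~\ref{t: integral} give (A).

\begin{corollary}\label{c: embedding}
For every $\m A\in\DLPG$ there are an integral chain $\m\Omega$ and an embedding of $\m A$ into $\m F(\m\Omega)$.
\end{corollary}

For an arbitrary chain $\m\Omega$ we may also apply Theorem~\ref{t: integral} with $\m A=\m F(\m\Omega)$. This shows, as in \cite{GG1}, that $\m F(\m\Omega)$ embeds into $\m F(\overline{\m\Omega})$ for an integral chain $\overline{\m\Omega}\supseteq\m\Omega$, each map being sent to an extension of itself.

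\section{From $\m F(\m\Omega)$ to $\m F(\Z)$}\label{s: FZ}

In this section we move the failure of an equation from an integral chain to the integers. The \emph{length} $|t|$ of a term $t$ counts its occurrences of variables and operation symbols, including $1$. The length of an equation $t=t'$ is $|t|+|t'|$.

\subsection{Compression to a finite set}

Let $g$ be an order-preserving map on $\Z$ of \emph{finite support}, that is, one that moves only finitely many points. It is unbounded in both directions, so $g^\ell$ and $g^r$ exist, and by \eqref{e: local},
\begin{equation}\label{e: support}
\text{if $g$ fixes $j-1$, $j$ and $j+1$, then $g^\ell$ and $g^r$ fix $j$.}
\end{equation}
So $g^\ell$ and $g^r$ again have finite support. Finite support is also preserved by products, meets and joins, so these maps form a subalgebra $\Ffs$ of $\m F(\Z)$. We write $M_N$ for the finite set of its members that send $\{1,\ldots,N\}$ into itself and fix all other integers. Note that $M_N\subseteq M_{N+1}$.

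Now fix an integral chain $\m\Omega$ and an assignment of elements of $F(\m\Omega)$ to the variables. For a term $t$ and $p\in\Omega$, we write $t(p)$ for the image of $p$ under the value of $t$. Given a nonempty finite subset $S=\{s_1<\cdots<s_N\}$ of $\Omega$, define $\pi_S\colon\Omega\to\{1,\ldots,N\}$ by
\[
\pi_S(p)=\max\bigl(\{1\}\cup\{j: s_j\leq p\}\bigr).
\]
This map preserves the order and sends $s_j$ to $j$. In particular it is strictly increasing on $S$, and
\begin{equation}\label{e: succ}
\pi_S(q+1)=\pi_S(q)+1\quad\text{whenever } q,q+1\in S.
\end{equation}
To each variable $x$ we assign the map $x_S\in M_N$ given by
\[
x_S(j)=\begin{cases}\pi_S(x(s_j)) & \text{if } 1\leq j\leq N,\\ j&\text{otherwise.}\end{cases}
\]
For a term $t$, we let $t_S$ be the value of $t$ in $\Ffs$ under this assignment.

\subsection{Witnesses}

A finite set $W\subseteq\Omega$ is a \emph{witness} for the pair $(t,p)$ if it contains $p$ and $t(p)$, and
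\[
t_S(\pi_S(p))=\pi_S(t(p))\quad\text{for every finite $S$ with } W\subseteq S\subseteq\Omega.
\]
Since the condition refers to all larger sets $S$, witnesses can be combined by taking unions.

\begin{lemma}\label{l: witness}
The following rules produce witnesses, where $W(t,p)$ stands for any witness for $(t,p)$.
\begin{enumerate}
\item If $t$ is a variable or $1$, then $\{p,t(p)\}$ is a witness for $(t,p)$.
\item $W(v,p)\cup W(u,v(p))$ is a witness for $(uv,p)$.
\item $W(u,p)\cup W(v,p)$ is a witness for $(u\wedge v,p)$ and for $(u\vee v,p)$.
\item If $q=u^\ell(p)$, then $\{p\}\cup W(u,q-1)\cup W(u,q)$ is a witness for $(u^\ell,p)$.
\item If $q=u^r(p)$, then $\{p\}\cup W(u,q)\cup W(u,q+1)$ is a witness for $(u^r,p)$.
\end{enumerate}
Consequently, every pair $(t,p)$ has a witness with at most $3^{|t|}$ points.
\end{lemma}

\begin{proof}
In each rule the proposed set contains $p$ and the value of the term at $p$. Let $S$ be a finite set containing the proposed set, and write $\pi$ for $\pi_S$.

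Rule 1 holds by the definition of $x_S$, and because $1_S$ is the identity. For rule 2, we have $u_S(v_S(\pi(p)))=u_S(\pi(v(p)))=\pi(u(v(p)))$. Rule 3 holds because $\pi$, as an order-preserving map between chains, preserves binary meets and joins.

For rule 4, \eqref{e: local} gives $u(q-1)<p\leq u(q)$. These three points lie in $S$, and so do $q-1$ and $q$. Using \eqref{e: succ}, the two given witnesses, and the fact that $\pi$ is strictly increasing on $S$, we get
\[
u_S(\pi(q)-1)=\pi(u(q-1))<\pi(p)\leq\pi(u(q))=u_S(\pi(q)).
\]
By \eqref{e: local}, now in $\Z$, this says that $(u_S)^\ell(\pi(p))=\pi(q)$. For rule 5, the same reasoning gives
\[
u_S(\pi(q))=\pi(u(q))\leq\pi(p)<\pi(u(q+1))=u_S(\pi(q)+1),
\]
so $(u_S)^r(\pi(p))=\pi(q)$.

The last claim follows by induction on $t$, since each of rules 2--5 uses two witnesses for proper subterms and at most one further point.
\end{proof}

\begin{theorem}\label{t: main}
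An equation of length $n$ that fails in $\DLPG$ fails in $\Ffs$ under an assignment with values in $M_{3^n}$.
\end{theorem}

\begin{proof}
Let the equation be $t=t'$. By Corollary~\ref{c: embedding}, there are an integral chain $\m\Omega$, an assignment in $\m F(\m\Omega)$ and a point $p$ with $t(p)\neq t'(p)$. Let $S$ be the union of the witnesses for $(t,p)$ and $(t',p)$ given by Lemma~\ref{l: witness}, so that $|S|\leq 3^{|t|}+3^{|t'|}\leq 3^n$. As $t(p),t'(p)\in S$ and $\pi_S$ is injective on $S$,
\[
t_S(\pi_S(p))=\pi_S(t(p))\neq\pi_S(t'(p))=t'_S(\pi_S(p)).\qedhere
\]
\end{proof}

Since $\Ffs$ is a subalgebra of $\m F(\Z)$, which belongs to $\DLPG$, the two algebras satisfy the same equations as the whole variety. This gives (B), and the bound gives (C).

\begin{corollary}\label{c: generation}
Each of the algebras $\Ffs$ and $\m F(\Z)$ generates $\DLPG$.
\end{corollary}

\begin{corollary}\label{c: decidability}
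There is an algorithm that decides whether an equation holds in $\DLPG$.
\end{corollary}

\begin{proof}
Consider an equation of length $n$ and an assignment of its variables in $M_N$. By \eqref{e: support} and induction, the value of every subterm fixes all integers outside $[1-n,N+n]$. Being order-preserving, it maps this interval into $[-n,N+n+1]$. So each value is given by a finite table. These tables can be computed one subterm at a time, using \eqref{e: local} for the inverses, and the two sides can be compared, all in time polynomial in $N+n$. By Theorem~\ref{t: main} it is enough to test the finitely many assignments with $N=3^n$.
\end{proof}

\begin{example}
Take $\m\Omega=\Z$ and assign to $x$ the map $p\mapsto 10\lfloor p/10\rfloor$, which has infinite support. Then $x^\ell(p)=10\lceil p/10\rceil$, and the equation $x^{\ell\ell}=x$ fails because $x^{\ell\ell}(10)=1$ while $x(10)=10$. Rule 4 reduces the pair $(x^{\ell\ell},10)$ to $(x^\ell,0)$ and $(x^\ell,1)$, and then to the values of $x$ at $-1,0,9,10$. We arrive at
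\[
S=\{-10,-1,0,1,9,10\},
\]
and $g=x_S$ sends $1,\ldots,6$ to $1,1,3,3,3,6$. Here $g^\ell(3)=3$ and $g^\ell(4)=6$, so $g^{\ell\ell}(6)=4=\pi_S(1)$, whereas $g(6)=6=\pi_S(10)$.
\end{example}

\section{Small witnesses}\label{s: small}

In this section we improve the bound in Theorem~\ref{t: main}. The exponential growth comes only from nested inverses, and it can be avoided with the formulas
\begin{equation}\label{e: double}
f^{\ell\ell}(p)=f(p-1)+1\qquad\text{and}\qquad f^{rr}(p)=f(p+1)-1,
\end{equation}
which hold for $f\in F(\m\Omega)$ when $\m\Omega$ is integral \cite[Lemma~2.2]{GG2}. Indeed, for every $y$,
\[
f^{\ell\ell}(p)\leq y\iff p\leq f^\ell(y)\iff f^\ell(y)\not\leq p-1\iff f(p-1)<y.
\]
This proves the first formula, and the second follows by applying the first to $f^{rr}$ at $p+1$.

\begin{lemma}\label{l: small}
For every term $t$ and point $p$, each of $(t,p)$, $(t^\ell,p)$ and $(t^r,p)$ has a witness with at most $5|t|$ points.
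\end{lemma}

\begin{proof}
We use induction on $t$, noting that terms that are equal in all $\ell$-pregroups have the same witnesses. If $t$ is a variable or $1$, then rules 1, 4 and 5 of Lemma~\ref{l: witness} give at most five points.

Suppose that $t$ is $uv$, $u\wedge v$ or $u\vee v$. By \eqref{e: anti}, for $*\in\{\ell,r\}$ the term $t^*$ equals a product, meet or join of $u^*$ and $v^*$. So rules 2 and 3 give at most $5|u|+5|v|$ points for each of the three pairs.

Suppose that $t=u^\ell$. The induction hypothesis covers $t$, and also $t^r$, which equals $u$. For $t^\ell=u^{\ell\ell}$, take a witness for $(u,p-1)$ with at most $5|u|$ points, and add $p$ and $u^{\ell\ell}(p)=u(p-1)+1$. If a finite set $S$ contains all these points and $\pi=\pi_S$, then \eqref{e: double} and \eqref{e: succ} give
\[
(u_S)^{\ell\ell}(\pi(p))=u_S(\pi(p-1))+1=\pi(u(p-1))+1=\pi(u^{\ell\ell}(p)).
\]
So $5|u|+2$ points suffice. The case $t=u^r$ is the same, with a witness for $(u,p+1)$ and the second formula in \eqref{e: double}.
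\end{proof}

Using these witnesses in the proof of Theorem~\ref{t: main}, we obtain the following.

\begin{theorem}\label{t: linear}
An equation of length $n$ holds in $\DLPG$ iff it holds in $\Ffs$ under all assignments with values in $M_{5n}$.
\end{theorem}

\begin{corollary}
The equational theory of $\DLPG$ is coNP-complete.
\end{corollary}

\begin{proof}
An assignment in $M_{5n}$ has a description of polynomial size, and it can be tested in polynomial time as in the proof of Corollary~\ref{c: decidability}. So the problem is in coNP by Theorem~\ref{t: linear}.

For hardness we use the standard reduction for distributive lattices; compare \cite{HRB}. A lattice equation holds in $\DLPG$ iff it holds in the two-element lattice, because that lattice generates all distributive lattices and embeds into the lattice of $\m F(\Z)$. Given a Boolean formula in disjunctive normal form over $x_1,\ldots,x_k$, replace each literal $\neg x_i$ by a new variable $y_i$ to get a lattice term $d$. Since $d$ is monotone, the formula is a tautology iff $\bigwedge_{i=1}^k(x_i\vee y_i)\leq d$ holds in the two-element lattice.
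\end{proof}

\end{document}
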